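# A Converse for Algebraic Network Information Theory: Robust Computation Requires Linear Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $K$ users want a receiver to recover the sum of their messages over a discrete memoryless multiple-access channel (MAC). If the channel has linear structure, nested linear codes do this at a rate that does not decay with $K$. We show that, up to a fixed power of the rate, no other robust gain exists. Take any MAC with inputs in a finite field, and shift each input symbol with probability $\eta$ by a random dither known to the receiver. If any code computes a sum in any abelian group at rate $R$ over the dithered channel, then single-letter nested linear codes with simultaneous decoding achieve a rate of order $\eta R^3$ over the original channel, up to logarithmic factors. The constants depend on the alphabets but not on $K$. Dithers do not affect symmetric channels, which include all finite-field fading MACs, so their computation capacity is polynomially equivalent to the linear rate. We also show that the exponent $3$ cannot be lowered below $2$, and that the dependence on $\eta$ is optimal up to logarithmic factors.

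## I. Introduction

Körner and Marton [2] discovered that a shared linear code can deliver a sum more cheaply than it delivers the summands. Nazer and Gastpar carried this idea to multiple-access channels [3] and developed it into compute–forward [4]. Padakandla and Pradhan [5] extended it to arbitrary discrete memoryless MACs. Lim, Feng, Pastore, Nazer, and Gastpar [1] then analyzed simultaneous decoding of nested linear codes and obtained a single-letter achievable region for any number of users.

The gain can be large. With a fixed output alphabet, decoding all $K$ messages forces a per-user rate of $O(1/K)$, whereas a modulo adder supports computation at a constant rate. This raises the basic converse question of the subject. If some code computes at a high rate, must the channel have linear structure, and do nested linear codes already capture it?

Earlier converses address special channels or special codes. The cut-set bound is tight for linear MACs [3]. Khisti, Hern, and Narayanan [6] improved on it for a two-user erasure MAC, and Karamchandani, Niesen, and Diggavi [7] studied mismatch between the function and a two-user channel. Sen, Lim, and Kim [8] determined the optimal two-user region of the random nested linear ensemble for a natural class of combinations. Shmuel, Cohen, and Gurewitz [9] showed that the lattice scheme of [4] degenerates over fading channels as $K$ grows. None of these results compares arbitrary codes with linear ones on a general channel, uniformly in $K$.

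This paper gives such a comparison. For symmetric channels, we show that the region of [1] is optimal up to a fixed power. For all other channels, the same holds for every rate that survives a small amount of dithering known to the receiver. Some qualification of this kind is necessary, since we exhibit a quadratic channel with constant computation capacity and vanishing linear rate.

Two results from other settings are similar in spirit. Hosseini, Lovett, and Yaroslavtsev [10] convert multiplayer protocols for functions of a modular sum into linear sketches. There, the number of players grows with the input length, whereas here $K$ is fixed before the blocklength tends to infinity. Davoodi and Jafar [11] showed that channel uncertainty at the transmitter destroys alignment gains in broadcast channels.

Our proof adapts several known tools: the pinning argument of [12], [13], entropy comparison by coupling [14], Chang's lemma [15] with its entropic proof [16], Halász's use of Hölder's inequality [17], and almost-periodicity [18], [19]. The new step is a reduction that turns an arbitrary code into a time-sharing distribution over single-letter linear schemes.

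Section II defines the problem and Section III states the results. Section IV proves Theorem 1 from three lemmas, and Section V lists what remains open. The lemmas and Theorem 2 are proved in the appendices.

Logarithms are natural unless a base is shown. We write $\mathcal K=[1:K]$ for the set of users, $\mathrm{KL}$ for relative entropy, $e_k$ for the $k$-th standard basis vector, and $\odot$ for the coordinatewise product. The integer $q$ is a power of a prime $p$. The symbols $c_q>0$ and $O_q(\cdot)$ involve constants that depend only on $q$.

## II. Problem Statement

Consider a $K$-user MAC $\mathsf W(y|x)$ with $x\in\mathbb F_q^K$ and a finite output alphabet $\mathcal Y$. Smaller input alphabets can be padded by repeating symbols. Define
$$
\Lambda=\sum_y\max_x \mathsf W(y|x)\le|\mathcal Y|,\qquad Q(y)=\frac1\Lambda\max_x \mathsf W(y|x).
$$
Then $Q$ is a pmf and $\mathsf W(y|x)\le\Lambda Q(y)$. In particular, $n$ channel uses convey at most $n\log\Lambda$ nats.

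A code of rate $R$ and length $n$ consists of

- an abelian group $G$, which may depend on $n$;
- $K$ encoders, where encoder $k$ maps each of $\lceil e^{nR}\rceil$ messages $m_k$ to a pair $(u_k,x_k^n)(m_k)\in G\times\mathbb F_q^n$, with $u_k$ injective;
- a decoder that estimates $S=\sum_k u_k(M_k)$ from $Y^n$.

The messages are independent and uniform. A rate is achievable if the average probability of error can be made to vanish. The *computation capacity* $C(\mathsf W)$ is the supremum of the achievable rates.

**Remark 1.** This model contains the equal-rate problem of [1] over any field, for any coefficient matrix without a zero column. Take $G$ to be the space of tuples of linear combinations, and let $u_k$ be the contribution of user $k$.

**Dithered channels.** For $\eta\in(0,1]$, define $\mathsf W_\eta$ as follows. In each channel use, each user is independently *flagged* with probability $\eta$. The dither $D_k$ is uniform on $\mathbb F_q$ if user $k$ is flagged, and is zero otherwise. The receiver observes $D$ and an output drawn from $\mathsf W(\cdot|x+D)$. The encoders do not know $D$. The channels $\mathsf W$ and $\mathsf W_\eta$ have the same $\Lambda$.

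We call $\mathsf W$ *symmetric* if, for every $d\in\mathbb F_q^K$, some permutation $\psi_d$ of $\mathcal Y$ satisfies $\mathsf W(\psi_d(y)|x+d)=\mathsf W(y|x)$ for all $x,y$.

**The linear rate.** A *configuration* is a pair $(x,h)\in\mathbb F_q^K\times\mathbb F_q^K$. Under it, the input to $\mathsf W$ is $x+U\odot h$, where $U$ is uniform on $\mathbb F_p^K$. Users with $h_k=0$ are silent. For a subspace $B\subseteq\mathbb F_p^K$, put
$$
U_B=(a\cdot U)_{a\in B},\qquad \mathcal I(B)=I(U_B;Y),
$$
and for $B\ne\{0\}$ put
$$
r(B)=\min_{B'\subsetneq B}\frac{\mathcal I(B)-\mathcal I(B')}{\dim B-\dim B'}. \tag{1}
$$

We use the following special case of [1, Theorem 1]: *for every $a\in B$, nested linear codes recover the combination with coefficient vector $a$ at any common rate below $r(B)$.* Indeed, for uniform inputs, each constraint of that theorem bounds a sum of $\dim B-\dim B'$ rates by $\mathcal I(B)-\mathcal I(B')$.

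Absorb the nonzero coefficients $a_k$ into the maps $u_k$, and fix the messages of the users with $a_k=0$. This yields a code for the sum in which each user with $a_k\neq0$ has any rate below $r(B)$. We call $(x,h,B,a)$ an *elementary scheme*. Let $R_{\rm lin}(\mathsf W)$ be the largest rate that time sharing among elementary schemes gives to every user. It is a single-letter quantity, and $R_{\rm lin}(\mathsf W)\le C(\mathsf W)$.

## III. Main Results

**Theorem 1 (Converse for arbitrary codes).** *Let $\mathsf W$ be any $K$-user MAC with inputs in $\mathbb F_q$, and let $\eta\in(0,1]$. Suppose that $R>0$ is achievable over $\mathsf W_\eta$, and put $L=\log\frac{\Lambda}{\eta R}$. Then $L\ge 1$ and*
$$
R_{\rm lin}(\mathsf W)\ \ge\ c_q\,\frac{\eta R^3}{\Lambda L^6}. \tag{2}
$$
*If $q$ is even, then also*
$$
R_{\rm lin}(\mathsf W)\ \ge\ c_q\,\frac{\eta R^5}{L^9}. \tag{3}
$$

The proof is given in Section IV. Neither bound involves $K$, so the theorem is of most interest when $K$ is large. The second bound depends only logarithmically on the size of the output alphabet.

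**Remark 2.** The conclusion is structural. If $R_{\rm lin}\ge\delta$, some elementary scheme has sum rate at least $\delta K$. Since $r(B)\le\log p$ and $r(B)\dim B\le\mathcal I(B)\le\log\Lambda$, this scheme satisfies
$$
\dim B\le\frac{\log\Lambda}{\delta},\qquad \mathcal I(B)\ge\delta,\qquad |\{k:a_k\ne0\}|\ge\frac{\delta K}{\log p}.
$$
Thus one channel use carries information about a bounded number of linear combinations, and these involve a constant fraction of all users.

**Corollary 1 (Symmetric channels).** *If $\mathsf W$ is symmetric and $C=C(\mathsf W)>0$, then*
$$
c_q\,\frac{C^3}{\Lambda\log^6(\Lambda/C)}\ \le\ R_{\rm lin}(\mathsf W)\ \le\ C.
$$
*If $q$ is even, the left-hand side may be replaced by $c_qC^5/\log^9(\Lambda/C)$.*

*Proof.* The receiver of $\mathsf W_1$ can undo the dither by applying $\psi_D^{-1}$. Apply Theorem 1 with $\eta=1$ and let $R$ increase to $C$. ∎

**Example 1.** Let $Y=(\mathbf H,\mathbf HX+Z)$, where $\mathbf H\in\mathbb F_q^{m\times K}$ and $Z\in\mathbb F_q^m$ have an arbitrary joint distribution and are independent of $X$. This channel is symmetric, with $\Lambda\le q^m$. Corollary 1 therefore covers every finite-field MAC with additive noise and memoryless fading or erasures known at the receiver.

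For general channels, we obtain the following equivalence.

**Corollary 2 (Characterization of robust computation).** *Consider any family of MACs with fixed $q$, bounded $\Lambda$, and arbitrary numbers of users. The following are equivalent.*

1. *For some $\eta>0$, the capacity $C(\mathsf W_\eta)$ is bounded away from zero over the family.*
2. *For some $\eta>0$, the rate $R_{\rm lin}(\mathsf W_\eta)$ is bounded away from zero over the family.*

*Proof.* The second statement implies the first because $R_{\rm lin}\le C$. For the other direction, dither $\mathsf W_{\eta/2}$ again with probability $\eta'=\eta/(2-\eta)$. Since $(1-\eta/2)(1-\eta')=1-\eta$, the receiver can simulate $\mathsf W_\eta$ by adding the two dithers. Apply Theorem 1 to $\mathsf W_{\eta/2}$ with parameter $\eta'$. ∎

The next theorem shows that both the power of $R$ and the dither are needed.

**Theorem 2 (Limits of the comparison).** *There is an absolute constant $c>0$ with the following property. For every even $K$, there are binary-input $K$-user channels $\mathsf W'$ and $\mathsf W''$, each with $\Lambda\le2$ and $R_{\rm lin}\le(\log K)/(cK)$, such that*

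1. *$\mathsf W'$ is symmetric and $C(\mathsf W')\ge c/\sqrt K$;*
2. *$C(\mathsf W'')\ge\frac12\log2$ and $C(\mathsf W''_{1/K})\ge c$.*

The proof is given in Appendix D.

**Remark 3.** By the first part, the exponent of $R$ in (2) cannot be smaller than $2$. By the second part, the factor $\eta$ is optimal up to powers of $\log(1/\eta)$. Theorem 1 also gives $C(\mathsf W''_\eta)\to0$ whenever $\eta K/\log^7K\to\infty$. Hence dithering a polylogarithmic number of users per channel use destroys the nonlinear gain of $\mathsf W''$.

## IV. Proof of Theorem 1

We begin with the quantity that links the converse to linear codes. For a subspace $B$, let $B_k=\{a\in B:a_k=0\}$. The *slope* of user $k$ in a configuration is
$$
\rho_k(x,h)=\max_{B\ne\{0\}}\frac{\mathcal I(B)-\mathcal I(B_k)}{\dim B}\ \in[0,\log p].
$$

**Lemma 1 (Slopes are achievable).** *If a random configuration satisfies $\mathsf E\rho_k\ge\rho>0$ for every $k$, then*
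$$
R_{\rm lin}(\mathsf W)\ge\frac{\rho}{4\log\big((2\log p)/\rho\big)}.
$$

The proof is in Appendix A. It remains to build such a random configuration from a code. Fix a sequence of rate-$R$ codes for $\mathsf W_\eta$ with vanishing error probability. In this section, $Y^n$ includes the dithers.

**Side information.** Let $S_k=S-u_k(M_k)$, which is independent of $M_k$. Fano's inequality gives $H(S|Y^n)=o(n)$. Therefore
$$
H(S_k)\le H(S)\le n\log\Lambda+o(n),\qquad H(M_k|Y^n,S_k)=o(n). \tag{4}
$$
Since $H(S)\ge nR$, we have $R\le\log\Lambda$. The second part of (4) gives $R\le\log q$. Consequently,
$$
L\ge\log(\Lambda/R)\ge\max\{1,\tfrac12\log\Lambda\}\ge R/2 .
$$

For each symbol of $\mathbb F_q$, run $\mathsf W_\eta$ afresh for $n$ uses, with user $k$ sending that symbol throughout and the other users sending their actual codewords. Let $Z_k$ consist of $S_k$ and these $q$ output sequences. It is independent of $M_k$. Writing $X_{-k}$ for the inputs of the other users, for large $n$ we have
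$$
I(X_{-k}^n;Z_k)\le(q+2)\,n\log\Lambda. \tag{5}
$$

**Pinning.** Let $n_0=\lceil nR/(4\log q)\rceil$. Draw a uniform permutation $\sigma$ of $[1:n]$ and an independent $T$ uniform on $[0:n_0-1]$. Put $\mathcal J=\sigma([1:T])$ and $i^*=\sigma(T+1)$. Let $\Theta$ consist of $\mathcal J$ and the inputs of all users at the times in $\mathcal J$. Given $\Theta$, the users remain independent and $i^*$ is uniform outside $\mathcal J$.

Revealing $\Theta$ lowers the entropy of each message by at most $nR/4$. By (4), for large $n$,
$$
I(X_k^n;Y^n|S_k,\Theta)\ge nR/2. \tag{6}
$$
On the other hand, the chain rule along $\sigma$ and (5) give
$$
I(X_{-k,i^*};Z_k|\Theta,i^*)\le\frac{I(X^n_{-k};Z_k)}{n_0}\le\Delta:=\frac{4(q+2)\log q\,\log\Lambda}{R}. \tag{7}
$$
Fix an $n$ for which (6) and (7) hold for every $k$. Note that $\Delta+1=O_q(L/R)$.

**Reduction to one channel use.** Fix $k$, and let $\tilde X_k^n$ be a conditionally independent copy of $X_k^n$ given $\Theta$. Condition on $(\Theta,X_k^n,\tilde X_k^n)$. For $0\le i\le n$, let $P_i$ be the law of $(S_k,Y^n)$ when user $k$ sends the first $i$ symbols of $X_k^n$ followed by the remaining symbols of $\tilde X_k^n$.

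The laws $P_{i-1}$ and $P_i$ have the same marginal on everything except $Y_i$. They can therefore be coupled so that only $Y_i$ changes, with probability equal to their total variation distance $\tau_i$. Chaining these couplings gives $(S_k,\tilde Y^n)\sim P_0$ and $(S_k,Y^n)\sim P_n$, with $\mathsf P\{Y_i\ne\tilde Y_i\}\le\tau_i$.

After averaging over $\tilde X_k^n$, the conditional law of $\tilde Y^n$ given $(X_k^n,S_k,\Theta)$ is $P_{Y^n|S_k,\Theta}$. We can thus apply the following lemma, proved in Appendix B, with $X=X_k^n$ and $V=(S_k,\Theta)$.

**Lemma 2 (Coupling bound).** *Suppose that, given $(X,V)$, the sequence $Y^n$ is the output of a memoryless channel with parameter $\Lambda$ and some random input, and $\tilde Y^n$ has law $P_{Y^n|V}$. If $\frac1n\sum_i\mathsf P\{Y_i\ne\tilde Y_i\}\le\tau\le1$, then*
$$
I(X;Y^n|V)\le n\tau\log(e\Lambda/\tau).
$$

Put $\tau_0=R/(10L)$. Then
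$$
\tau_0\log(e\Lambda/\tau_0)\le\frac{R\,(2L+\log10)}{10L}<\frac R2 .
$$
By (6) and Lemma 2, we have $\frac1n\sum_i\mathsf E\tau_i\ge\tau_0$. Since $\tau_i=0$ for $i\in\mathcal J$, it follows that $\mathsf E\tau_{i^*}\ge\tau_0$.

Now consider one fresh use of $\mathsf W_\eta$ in which the other users send $X_{-k,i^*}$. User $k$ sends either $X_{k,i^*}$ or $\tilde X_{k,i^*}$. Given $\Theta$, $i^*$, and these two symbols, let $\tau^*$ be the total variation distance between the two resulting laws of $Z_k$ and the fresh output. Under $P_{i^*-1}$ and $P_{i^*}$, the sum $S_k$ and the outputs at all other times can be read off from $Z_k$ by the same rule. Hence $\tau_{i^*}\le\tau^*$, and
$$
\mathsf E\tau^*\ge\tau_0. \tag{8}
$$

**Passing to a configuration.** The receiver sees the fresh dither $D_k$, so $\tau^*$ is an average of conditional distances over $D_k$. The pmf of $D_k$ is at most $q$ times the uniform pmf. At the cost of a factor $q$, we may therefore assume that user $k$ is flagged. Let $A$ be the set of other flagged users in the fresh use.

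Let $\mu_l$ be the conditional law of $X_{l,i^*}$ given $(\Theta,i^*)$. For each $l\ne k$, draw an independent $\tilde X_{l,i^*}\sim\mu_l$. Using a fixed order on $\mathbb F_q$, write for every user $l$
$$
\{X_{l,i^*},\tilde X_{l,i^*}\}=\{z_l,z_l+g_l\},\qquad X_{l,i^*}=z_l+b_lg_l ,
$$
where $z_l$ is the smaller element. The bit $b_l$ is fair given $(z_l,g_l)$; if $g_l=0$, we toss a coin. Define
$$
\Omega=\Big(\Theta,\ i^*,\ A,\ (z_l,g_l)_{l\in\mathcal K},\ (X_{l,i^*})_{l\notin A\cup\{k\}}\Big).
$$

Given $\Omega$, the vector $b=(b_l)_{l\in A}$ is uniform on $\{0,1\}^A$. Let $P$ be its conditional law given $(\Omega,Z_k)$, and let $\gamma=\mathrm{KL}(P\|\mathrm{Unif}\{0,1\}^A)$. The pair $(\Omega,b)$ is generated from $(\Theta,i^*,X_{-k,i^*})$ using randomness independent of $Z_k$. Thus (7) gives
$$
\mathsf E\gamma=I(b;Z_k|\Omega)\le\Delta. \tag{9}
$$

For $l\notin A\cup\{k\}$, set $(x_l,h_l)=(X_{l,i^*},0)$. For $l\in A\cup\{k\}$, draw $x_l$ uniformly from $\mathbb F_q$ and set $h_l=g_l$. Draw $t$ uniformly from $\mathbb F_p^K$, and realize the dithers of the flagged users as
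$$
D_l=x_l-z_l+t_lg_l .
$$
Extend $b$ by zeros outside $A$. The two possible inputs to $\mathsf W$ are then
$$
x+(t+b)\odot h\qquad\text{and}\qquad x+(t+b+e_k)\odot h. \tag{10}
$$

Let $\tau(P,x,h)$ be the total variation distance between the laws of $(t,Y)$ under the two inputs in (10). Here $b\sim P$, the vector $t$ is uniform and independent of $b$, and $Y$ is the output of $\mathsf W$. Revealing $(\Omega,x,t)$ to the receiver can only increase the distance, so (8) gives
$$
\tau_0\le q\,\mathsf E\,\tau(P,x,h). \tag{11}
$$

The following single-letter lemma is proved in Appendix C.

**Lemma 3 (A visible user has a large slope).** *Fix $k$, a set $A\subseteq\mathcal K\setminus\{k\}$, and a configuration $(x,h)$ with $h=0$ outside $A\cup\{k\}$. Let $P$ be a pmf on $\{0,1\}^A$ with divergence $\gamma$ from the uniform pmf, and let $\delta\in(0,1]$. For every partition $A=A_1\cup\dots\cup A_N$, with empty parts allowed,*
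$$
\tau(P,x,h)\le\delta+\Big(\kappa(\gamma+1)\sum_{j=1}^N\mathsf E_v\,\rho_k\big(x+v\odot(h-h^j),\,h^j\big)\Big)^{1/2}. \tag{12}
$$
*Here $v$ is uniform on $\mathbb F_p^K$, and $h^j$ equals $h$ on $A_j\cup\{k\}$ and zero elsewhere. The parameters $(N,\kappa)$ depend only on $(q,\Lambda,\delta)$ and can be chosen in either of two ways:*

- *(a) $N=O_q(\log(2\Lambda/\delta))$ and $\kappa=8\Lambda$;*
- *(b) if $q$ is even, $N=1$ and $\kappa=O(\delta^{-2}\log^3(2\Lambda/\delta))$.*

**The time-sharing distribution.** Set $\delta=\tau_0/(2q)$, and assign each user of $A$ to one of the $N$ parts independently and uniformly.

Define a distribution $\nu$ on configurations as follows. Draw $(\Theta,i^*)$, and then choose independently for each user $l$
$$
(x_l,h_l)=\begin{cases}
(\text{a sample from }\mu_l,\ 0)&\text{with probability }1-\eta,\\
(\text{uniform},\ 0)&\text{with probability }\eta-\eta/N,\\
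(\text{uniform},\ g_l)&\text{with probability }\eta/N.
\end{cases}
$$
The distribution $\nu$ does not depend on $k$. Each of the $N$ configurations in (12) has the law $\nu$ conditioned on user $k$ falling in the third case. Its expected slope is therefore at most $(N/\eta)\,\mathsf E_\nu\rho_k$.

Combining (9), (11), and (12) with the Cauchy–Schwarz inequality gives
$$
2\delta\le\delta+\Big(\kappa(\Delta+1)\frac{N^2}{\eta}\,\mathsf E_\nu\rho_k\Big)^{1/2}.
$$
Hence, for every user $k$,
$$
\mathsf E_\nu\rho_k\ge\frac{\eta\,\delta^2}{\kappa(\Delta+1)N^2}.
$$
Recall that $\delta=R/(20qL)$ and $\Delta+1=O_q(L/R)$, and note that $\log(2\Lambda/\delta)=O_q(L)$. Choice (a) gives $\mathsf E_\nu\rho_k\ge c_q\eta R^3/(\Lambda L^5)$. Choice (b) gives $\mathsf E_\nu\rho_k\ge c_q\eta R^5/L^8$. In both cases, the logarithm in Lemma 1 is $O_q(L)$. This proves (2) and (3). ∎

## V. Discussions

The region of [1] was derived as an inner bound. Theorem 1 shows that it also controls every other code, up to a fixed power, on symmetric channels and on arbitrary channels under light dithering. Simultaneous decoding enters naturally, because the converse produces a subspace of combinations rather than a single combination.

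The result does not determine the computation capacity exactly. The best exponent in (2) lies between $2$ and $3$, and we do not know its value. We have a logarithmic dependence on $\Lambda$ only in characteristic two. Also, Theorem 2 concerns $R_{\rm lin}$, which uses uniform or silent inputs. We have not proved the same separations for the full region of [1] with shaping.

For undithered channels, the quadratic example shows that a complete characterization must allow structure of higher degree. Whether such structure accounts for all remaining gains is open.

## Appendix A: Proof of Lemma 1

Fix a configuration. For subspaces $B$ and $B'$, the variables $U_B$ and $U_{B'}$ are independent given $U_{B\cap B'}$. Hence $I(U_B;Y|U_{B\cap B'})\le I(U_B;Y|U_{B'})$, that is,
$$
\mathcal I(B)-\mathcal I(B\cap B')\le\mathcal I(B+B')-\mathcal I(B'). \tag{13}
$$

For $\lambda>0$, let $B^\lambda$ maximize $\mathcal I(B)-\lambda\dim B$. If $B^\lambda\neq\{0\}$, then (1) gives $r(B^\lambda)\ge\lambda$.

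Suppose that every $a\in B^\lambda$ has $a_k=0$. Then $B\cap B^\lambda\subseteq B_k$ for every $B$. By (13) and maximality,
$$
\mathcal I(B)-\mathcal I(B_k)\le\mathcal I(B+B^\lambda)-\mathcal I(B^\lambda)\le\lambda\dim B,
$$
so $\rho_k\le\lambda$. Consequently, if $\lambda<\rho_k$, a uniformly chosen $a\in B^\lambda$ has $a_k\ne0$ with probability $1-1/p\ge1/2$.

Now draw the random configuration. Draw $\lambda$ independently on $[\rho/2,\log p]$ with density $1/(\lambda\ell)$, where $\ell=\log((2\log p)/\rho)$. Draw $a$ uniformly from $B^\lambda$ and use the corresponding elementary scheme, staying idle if $a=0$. The average rate of user $k$ is at least
$$
\frac1{2\ell}\,\mathsf E\,(\rho_k-\rho/2)_+\ge\frac{\rho}{4\ell}.\qquad ∎
$$

## Appendix B: Proof of Lemma 2

Let $Q$ be the reference pmf of the channel. Let $P(\cdot|X,V)$ and $P(\cdot|V)$ denote conditional pmfs of $Y^n$ and its subsequences. For each fixed $\mathcal S\subseteq[1:n]$, memorylessness gives
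$$
P(y^n|X,V)\le\Lambda^{|\mathcal S|}\,P(y_{\mathcal S^c}|X,V)\prod_{i\in\mathcal S}Q(y_i). \tag{14}
$$
Define
$$
\Gamma_{\mathcal S}=\frac{P(\tilde Y_{\mathcal S^c}|X,V)\prod_{i\in\mathcal S}Q(\tilde Y_i)}{P(\tilde Y^n|V)} .
$$
The numerator is a pmf in $\tilde Y^n$, and the denominator is the law of $\tilde Y^n$ given $(X,V)$. Thus $\mathsf E\Gamma_{\mathcal S}\le1$.

Let $\mathcal E=\{i:Y_i\ne\tilde Y_i\}$, with pmf $p_{\mathcal E}$. Applying (14) with $\mathcal S=\mathcal E$ gives
$$
I(X;Y^n|V)=\mathsf E\log\frac{P(Y^n|X,V)}{Q^n(Y^n)}-\mathsf E\log\frac{P(\tilde Y^n|V)}{Q^n(\tilde Y^n)}
\le\mathsf E|\mathcal E|\log\Lambda+\mathsf E\log\Gamma_{\mathcal E}.
$$
By Jensen's inequality,
$$
\mathsf E\log\big(p_{\mathcal E}(\mathcal E)\Gamma_{\mathcal E}\big)\le\log\sum_{\mathcal S}p_{\mathcal E}(\mathcal S)\,\mathsf E\Gamma_{\mathcal S}\le0 .
$$
Hence $\mathsf E\log\Gamma_{\mathcal E}\le H(\mathcal E)\le n\tau\log(e/\tau)$. Together with $\mathsf E|\mathcal E|\le n\tau$, this proves the lemma. ∎

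## Appendix C: Proof of Lemma 3

Discard outputs with $Q(y)=0$, and put $f(y,u)=\mathsf W(y|x+u\odot h)/Q(y)$. Norms and inner products refer to the measure $Q\times\mathrm{Unif}(\mathbb F_p^K)$. We have $0\le f\le\Lambda$ and $\|f\|_1=1$, so $\|f\|_2^2\le\Lambda$.

Let $\hat f(y,a)$ be the Fourier coefficients in $u$. Let $f_B$ be the part of $f$ with frequencies in $B$. It is the conditional expectation of $f$ given $(y,U_B)$, and
$$
\mathcal I(B)-\mathcal I(B_k)=\big\langle f_B,\log(f_B/f_{B_k})\big\rangle. \tag{15}
$$
With $\bar f(y,t)=\mathsf E_{b\sim P}f(y,t+b)$, we have $\tau=\frac12\|\bar f-\bar f(\cdot,\cdot+e_k)\|_1$.

### A. Proof of part (a)

Let $\omega=e^{2\pi\sqrt{-1}/p}$, and define
$$
w(a)=\mathsf E_{y\sim Q}|\hat f(y,a)|^2,\qquad \beta(a)=|\mathsf E_{b\sim P}\,\omega^{a\cdot b}|^2 .
$$
The total mass of $w$ is at most $\Lambda$. By Cauchy–Schwarz and Parseval,
$$
\tau^2\le\sum_{a:\,a_k\ne0}w(a)\beta(a). \tag{16}
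$$
For $s,s'\in[0,\Lambda]$, we have $s\log(s/s')-s+s'\ge(s-s')^2/(2\Lambda)$. Therefore (15) gives, for every subspace $B$,
$$
w(B\setminus B_k)=\|f_B-f_{B_k}\|_2^2\le2\Lambda\,\rho_k(x,h)\dim B. \tag{17}
$$

Set $s_0=\delta^2/\Lambda$. Let $N$ be the least positive integer with $(p-1)\cos^N(\pi/p)\le s_0/4$.

*Claim.* Suppose that $a^1,\dots,a^m$ satisfy $\beta(a^i)\ge s_0$, and that their restrictions to each $A_j$ are linearly independent. Then $\sum_i\beta(a^i)\le4\gamma$.

To prove this, let $\mathsf M$ be the matrix with rows $a^i$ and columns $\mathsf M_l$. For $b$ uniform on $\{0,1\}^A$, Fourier inversion bounds every point probability of $\mathsf Mb$ by
$$
p^{-m}\sum_{\xi\in\mathbb F_p^m}\ \prod_{l\in A}\big|\cos(\pi\,\xi\cdot\mathsf M_l/p)\big| .
$$
Keep only $m$ independent columns from each $A_j$, and apply Hölder's inequality across the $N$ parts. The expression is then at most
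$$
p^{-m}\Big(\sum_{s=0}^{p-1}|\cos(\pi s/p)|^N\Big)^m\le p^{-m}e^{ms_0/4}.
$$
By data processing, the law of $\mathsf Mb$ under $P$ has divergence at most $\gamma+ms_0/4$ from the uniform law on $\mathbb F_p^m$. This divergence is at least the sum of the marginal divergences. By Pinsker's inequality, that sum is at least $\frac12\sum_i\beta(a^i)$. Since $ms_0\le\sum_i\beta(a^i)$, the claim follows.

Now list the vectors with $\beta(a)\ge s_0$ in order of decreasing $\beta$. Select a vector if, for every $j$, its restriction to $A_j$ lies outside the span of the restrictions of the vectors already selected. Let $m(s)$ count the selected vectors with $\beta\ge s$. The claim gives
$$
\int_{s_0}^1m(s)\,ds\le4\gamma .
$$

For $s\ge s_0$, let $B^j(s)$ be spanned by $e_k$ and the restrictions to $A_j$ of those $m(s)$ vectors. Its dimension is at most $m(s)+1$. Every $a$ with $\beta(a)\ge s$ has its restriction to $A_j\cup\{k\}$ in $B^j(s)$ for some $j$.

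By Parseval, the image of $w$ under restriction to $A_j\cup\{k\}$ is the average over $v$ of the corresponding weights for the configurations $(x+v\odot(h-h^j),h^j)$. Let $\Sigma$ denote the sum over $j$ in (12). Applying (17) to each of these configurations gives
$$
w\{a:a_k\ne0,\ \beta(a)\ge s\}\le2\Lambda\,(m(s)+1)\,\Sigma .
$$
Integrate over $s\in[s_0,1]$, and bound the contribution of $s<s_0$ by $\Lambda s_0=\delta^2$. Then (16) yields $\tau^2\le\delta^2+2\Lambda(4\gamma+1)\Sigma$, which implies (12). ∎

### B. Proof of part (b)

Here $p=2$, and we follow the almost-periodicity method of [18], [19]. Let $\psi$ be the sign of $\bar f-\bar f(\cdot,\cdot+e_k)$, and let $\Phi(y,u)=\mathsf E_{b\sim P}\psi(y,u+b)$. Both functions are bounded by $1$ and change sign under the shift by $e_k$. Moreover, $\tau=\langle f,\Phi\rangle$. Set
$$
s=\big\lceil\log_4(2\sqrt\Lambda/\delta)\big\rceil,\qquad\epsilon=\frac{\delta}{6s},\qquad m=\Big\lceil\frac{2}{\epsilon^2}\log\frac{16\Lambda}{\epsilon}\Big\rceil .
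$$

Call a tuple $(b^1,\dots,b^m)$ *good* if $\frac1m\sum_i\psi(y,u+b^i)$ is within $\epsilon$ of $\Phi(y,u)$ outside a set of measure $\epsilon/(4\Lambda)$. By the inequalities of Hoeffding and Markov, a tuple drawn from $P^m$ is good with probability at least $1/2$. By data processing, the fraction $\alpha$ of good tuples in $(\mathbb F_2^A)^m$ satisfies
$$
\log(1/\alpha)\le2(m\gamma+\log2).
$$
By averaging, there is a tuple for which
$$
\mathcal T=\{z\in\mathbb F_2^A:(b^1+z,\dots,b^m+z)\text{ is good}\}
$$
has density at least $\alpha$.

For $z,z'\in\mathcal T$, the functions $\Phi(\cdot,\cdot+z)$ and $\Phi(\cdot,\cdot+z')$ are within $2\epsilon$ of each other outside a set of measure $\epsilon/(2\Lambda)$. Hence shifting $\Phi$ by $z+z'$ changes its inner product with any translate of $f$ by at most $3\epsilon$. Let $\Phi'$ be the average of $\Phi$ over shifts by a sum of $2s$ independent uniform elements of $\mathcal T$. Then
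$$
\langle f,\Phi'\rangle\ge\tau-3s\epsilon=\tau-\delta/2 .
$$

Let $B$ be spanned by $e_k$ and all $a\in\mathbb F_2^A$ with $|\mathsf E_{z\in\mathcal T}(-1)^{a\cdot z}|\ge1/2$. Each of these vectors gives a bit $a\cdot z$ with divergence at least $1/8$ from uniform. For linearly independent vectors, these divergences sum to at most $\log(1/\alpha)$. This is Chang's lemma, and it gives
$$
\dim B\le1+8\log(1/\alpha)\le16m(\gamma+1).
$$

The frequencies of $f$ lie in $\mathbb F_2^{A\cup\{k\}}$. At those outside $B$, the averaging multiplies the Fourier coefficients of $\Phi$ by at most $4^{-s}$. Therefore
$$
|\langle f-f_B,\Phi'\rangle|\le4^{-s}\sqrt\Lambda\le\delta/2 .
$$
The function $f_{B_k}$ is invariant under the shift by $e_k$, so it is orthogonal to $\Phi'$. Since $|\Phi'|\le1$, we obtain $\|f_B-f_{B_k}\|_1\ge\tau-\delta$. By (15) and Pinsker's inequality,
$$
(\tau-\delta)_+^2\le2\rho_k(x,h)\dim B\le32m(\gamma+1)\rho_k(x,h).
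$$
This is (12) with $N=1$ and $\kappa=32m$. ∎

## Appendix D: Proof of Theorem 2

Consider an elementary scheme of positive rate. Let $A=\{k:h_k\ne0\}$, $s=|A|$, and $d=\dim B$. Then $B\subseteq\mathbb F_2^A$, since otherwise $B'=B\cap\mathbb F_2^A$ would give zero in (1). The sum rate of the scheme is at most
$$
s\min\{\log2,\ \mathcal I(B)/d\}.
$$
For both channels, it suffices to bound this by $O(\log K)$. Since $\Lambda\le2$ gives $\mathcal I(B)\le\log 2$, the bound is immediate if $s<32\log_2K$ or $d\ge s/4$. We therefore assume that $s\ge32\log_2K$ and $d<s/4$.

### A. The symmetric channel

Choose $b^1,\dots,b^K\in\mathbb F_2^K$ independently and uniformly, and let $\mathbf 1$ be the all-ones vector. In each use, $\mathsf W'$ draws $(j,\sigma)$ uniformly from $[1:K]\times\mathbb F_2$ and outputs
$$
\big(j,\ \sigma,\ (b^j+\sigma\mathbf 1)\cdot x\big).
$$
This is an instance of Example 1.

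Let $n_B$ count the indices $j$ for which $b^j|_A\in B+\mathbb F_2\mathbf 1_A$. The output is independent of $U_B$ unless the restriction of $b^j+\sigma\mathbf 1$ to $A$ lies in $B$. Hence $\mathcal I(B)\le(n_B/K)\log2$.

The space $B+\mathbb F_2\mathbf 1_A$ has dimension at most $s/2$. For $n_1=\lceil4(d+\log_2K)\rceil$, it follows that
$$
\mathsf P\{n_B\ge n_1\}\le(K2^{-s/2})^{n_1}\le2^{-\frac74s(d+\log_2K)} .
$$
There are at most $2^{s(d+\log_2K)}$ pairs $(A,B)$ with given $(s,d)$. By the union bound, some choice of the $b^j$ has $n_B\le4(d+\log_2K)$ for all such pairs. The sum rate is then $O(\log K)$.

For achievability, repeat each input $m=\lceil2\sqrt K\rceil+1$ times. Two uses with the same $j$ and different $\sigma$ reveal $\sum_kx_k$. These $\binom m2\ge2K$ events are pairwise independent, each with probability $1/(2K)$. By the second-moment inequality, at least one occurs with probability at least $1/2$. A common linear code for the resulting erasure channel gives $C(\mathsf W')\ge(\log2)/(2m)$.

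### B. The quadratic channel

Let $\mathsf G$ be a uniformly random symmetric $K\times K$ binary matrix with zero diagonal. The output of $\mathsf W''$ is
$$
F(x)=\sum_{k<l}\mathsf G_{kl}x_kx_l\in\mathbb F_2 .
$$
For even $K$, the matrix is invertible with probability $\prod_{j=1}^{K/2}(1-2^{1-2j})>0.4$.

A symmetric matrix is determined by any set of rows that forms a basis of its row space. Hence a fixed $s\times s$ principal submatrix has rank at most $s/2$ with probability at most $2^{s-\binom{\lceil s/2\rceil}{2}}$. For $s\ge32\log_2K$, this is at most $K^{-2s}$. By the union bound, we can fix an invertible $\mathsf G$ whose principal submatrices of every order $s\ge32\log_2K$ have rank greater than $s/2$.

In any configuration with active set $A$, the output is a quadratic polynomial in $U$ whose bilinear part has rank greater than $s/2$. Every Fourier coefficient of $(-1)^Y$ therefore has square at most $2^{-s/2}$. A bit with bias $\theta$ has entropy at least $(1-\theta^2)\log2$, so
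$$
\mathcal I(B)\le(\log2)\,\mathsf E\Big[\big(\mathsf E[(-1)^Y|U_B]\big)^2\Big]\le(\log2)\,2^{d-s/2}\le2^{-s/4}.
$$
The sum rate is thus $O(1)$ in the remaining case.

For achievability, choose $z$ with $\mathsf Gz=\mathbf 1$. Then
$$
F(x)+F(x+z)=F(z)+\sum_kx_k .
$$
Two channel uses implement a noiseless modulo-two adder, so $C(\mathsf W'')\ge\frac12\log2$.

Over $\mathsf W''_{1/K}$, both uses have zero dither with probability at least $(1-1/K)^{2K}\ge1/16$, and the receiver knows when this happens. A common linear code for this erasure channel gives $C(\mathsf W''_{1/K})\ge(\log2)/32$. ∎
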